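# Subextensive chaos in diluted neural networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive infinite-time bounds on the Lyapunov spectrum of diluted networks of leaky integrate-and-fire neurons with excitatory α-pulses. When transmission can fail, as it does with annealed disorder, the sum of the positive exponents per neuron is at most $C\ln\ln K/\sqrt{\ln K}$, where $K$ is the connectivity. This holds for every pulse width, coupling $g<1$ and initial condition, so it includes the regime of collective oscillations. In the weakly coupled asynchronous phase we obtain power laws. The same sum is $O(K^{-1/4})$ for both quenched and annealed disorder, and the maximal exponent of an annealed network of $N$ neurons is $O(\sqrt{\ln N/N})$.

## I. INTRODUCTION

A population of neurons can produce a regular rhythm while its cells fire irregularly. A simple setting in which to compare the two levels is a network of identical leaky integrate-and-fire (LIF) neurons exchanging excitatory α-pulses. With all-to-all coupling, broad pulses lead to an asynchronous state [1] and narrow pulses to collective periodic oscillations [2].

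Olmi, Livi, Politi and Torcini [3] removed a fraction $f$ of the links, either permanently (quenched disorder) or anew at each spike (annealed disorder). In their simulations the macroscopic motion approaches that of a fully coupled network with coupling $g(1-f)$. The maximal Lyapunov exponent decays roughly as $N^{-1/2}$ in the first case and $N^{-1}$ in the second. The scaling of the whole spectrum was left open.

Later simulations found weak chaos also when the connectivity $K$ grows as a power of $N$ [4], and extensive chaos when $K$ is fixed [5]. Extensive chaos also occurs in balanced networks, whose synapses are much stronger [6]. Scaling arguments are available for phase oscillators [7], and Ref. [8] bounds the top exponent of recurrent LIF networks for the purpose of numerical error analysis. We know of no proof that the chaos of the diluted model weakens as $K$ grows.

The usual explanation is that all neurons feel almost the same field, and that a forced one-dimensional unit cannot be chaotic. This is not conclusive. Weak coupling can turn transient expansion into a positive exponent [9], sometimes even in the thermodynamic limit [10]. Moreover, the common field may itself be chaotic [11].

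Our main result, Theorem 3, needs no assumption on the collective motion. If a link transmits with fixed probability $p<1$, the sum $h$ of the positive exponents satisfies
$$h/N\le C\,\ln\ln K/\sqrt{\ln K},$$
uniformly in $N$. It applies to the annealed network at the parameters of Ref. [3], and to quenched graphs with an arbitrarily small failure rate. For strictly reliable synapses we prove a similar bound on the entropy of the spike raster. In the weakly coupled asynchronous phase we also control the fields, the strictly quenched spectrum and the annealed maximal exponent by power laws.

Several ideas are borrowed. Sequences of circle homeomorphisms have zero entropy [12]. Noise ties positive exponents to entropy [13]. We also use Pliss times [14], Ruelle's argument against sustained volume expansion [15], and a frequency-domain inequality in the style of Popov [16].

Section II introduces the model and its tangent dynamics. Section III deals with the collective dynamics and Sec. IV with the Lyapunov exponents. Section V lists what remains open.

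## II. THE MODEL

The membrane potentials $x_i\in[0,1)$ obey
$$\dot x_i=I_i-x_i,\qquad I_i=a+gE_i,\qquad a>1,\quad 0<g<1. \tag{1}$$
On reaching 1, a neuron fires and is reset to 0. Let $t_j^k$ be the $k$-th spike of neuron $j$, and $n_j(t)$ its number of spikes in $(0,t]$. The fields are
$$E_i(t)=E_i^0(t)+\frac1K\sum_{j,k}B_{ji}\,\xi_{ji}^k\,\kappa(t-t_j^k),\qquad \kappa(t)=\alpha^2te^{-\alpha t}\,\mathbf 1_{t>0}. \tag{2}$$
Here $E_i^0=[E_i(0)+tQ_i(0)]e^{-\alpha t}$ and $Q_i=\alpha E_i+\dot E_i$. The initial values of $E_i,Q_i$ lie in a fixed interval $[0,M_0]$. The $\xi_{ji}^k$ are independent Bernoulli variables of mean $p\in(0,1]$, and $\sigma^2=p(1-p)$.

The matrix $B$ has entries 0 or 1, and row and column sums at most $K$, with $3\le K\le N$. We assume that
$$B=\frac{bK}{N}\mathbf 1\mathbf 1^{T}+KA,\qquad \|A\|\le C_0K^{-1/2}, \tag{3}$$
for fixed $b\in(0,1]$ and $C_0$. This covers the following cases.

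- The **annealed** model of Ref. [3] has $B_{ji}\equiv1$, $K=N$, $b=1$ and $p=1-f$.
- Its **quenched** model has $p=1$, $K=N$ and $b=1-f$. Condition (3) holds with probability tending to one, because an $N\times N$ matrix of independent, centred, bounded entries has norm $O(\sqrt N)$ in mean and with high probability [17].
- Random $K$-regular graphs satisfy (3) with high probability at fixed $K$ [18].

Constants $C,c>0$ may depend on $a,\alpha,g,b,C_0,M_0$, but not on $N,K,p$ or time. Put $c_0=\min(1,\alpha)/4$ and $\psi(I)=\ln[I/(I-1)]$.

### A. Local fields

Let $e_j(t)=\sum_k\kappa(t-t_j^k)$ and $\bar e=N^{-1}\sum_je_j$. Substituting $dn_j=(I_j-x_j)dt-dx_j$ and integrating by parts gives $e_j(t)\le C+g\sup_{s\le t}E_j(s)$. Also $E_i\le C+\max_je_j$. Since $g<1$, the fields are bounded for all times. Hence interspike intervals lie in a fixed range $[T_-,\psi(a)]$ with $T_->0$, the $Q_i$ are bounded, and the $I_i$ are uniformly Lipschitz.

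By (3),
$$E_i=E_i^0+pb\,\bar e+p(A^Te)_i+w_i,\qquad w_i=\frac1K\sum_{j,k}B_{ji}(\xi_{ji}^k-p)\kappa(t-t_j^k). \tag{4}$$
The variable $\xi_{ji}^k$ is independent of the evolution up to $t_j^k$. So $w_i(t)$ is a sum of martingale differences whose squared coefficients add up to at most $C/K$. Therefore
$$\frac1N\sum_i\mathbb E\,|E_i-pb\,\bar e|^2\le \frac CK+Ce^{-ct}. \tag{5}$$
The same bound holds for the time derivative of $E_i-pb\,\bar e$.

We pass to infinite times by *averaging over windows*. Suppose a bounded quantity attached to consecutive time windows has conditional mean at most $\vartheta$ given the past. By the martingale law of large numbers, its long-run average is almost surely at most $\vartheta$. Exponentially decaying boundary terms disappear when the windows are taken long.

### B. Event-driven comparison of two neurons

Consider two neurons $x,x'$ with bounded continuous inputs $I,I'\ge a$, spike times $t_k,t_k'$ and counts $n,n'$. Set $t_0=t_0'=0$ and
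$$P_0=x(0)-x'(0),\qquad P_k=\int_{t_k}^{t_k'}e^sI'(s)\,ds .$$
Equation (1) gives $e^{t_k}=\int_{t_{k-1}}^{t_k}e^sI\,ds$, with $x(0)$ added for $k=1$. Subtracting the primed relation yields the exact recursion
$$P_k=m_k\Big[P_{k-1}+\int_{t_{k-1}}^{t_k}e^s(I-I')\,ds\Big]. \tag{6}$$
Here $\ln m_k=\psi(I_k^*)$, where $I_k^*$ is a value taken by $I'$ between $t_k$ and $t_k'$. Whenever both neurons have fired $k$ times, $e^t(x-x')=P_k+\int_{t_k}^te^s(I-I')\,ds$.

**Lemma 1.** (a) Let $\Gamma(t,s)=t-s+\sum_{t<t_k\le s}\ln m_k$. If $n=n'$ at the two times $t<t^*$, then
$$(x-x')(t)+\int_t^{t^*}e^{-\Gamma(t,s)}(I-I')\,ds=e^{-\Gamma(t,t^*)}(x-x')(t^*). \tag{7}$$

(b) If $x(0)=x'(0)$, then $|t_k-t_k'|\le e^{Ck}\int_0^{t_k}|I-I'|\,ds$.

(c) Suppose both inputs lie in $[a,a+Cg]$ with $g$ small. Then
$$\int e^{\mp c_0t}|n-n'|\,dt\le C\int e^{\mp c_0t}|I-I'|\,dt. \tag{8}$$
The upper sign holds on $[0,\infty)$ if $x(0)=x'(0)$. The lower sign holds on $[0,T]$ if $x(T)=x'(T)$ and $n(T)=n'(T)$.

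*Proof.* Parts (a) and (b) follow by iterating (6), using $|P_k|\ge|t_k-t_k'|$ for (b).

In (c), both $\ln m_k$ and the interspike intervals equal $\psi(a)+O(g)$. For a given $k$, label the neurons so that $t_k\le t_k'$. Iterating (6) from time 0, or backwards from $T$, gives
$$e^{t_k'-t_k}-1\le e^{-t_k}P_k\le C\int e^{Cg|s-t_k|}\,|I-I'|\,ds,$$
where the integral is over $[0,t_k]$ or $[t_k,T]$ respectively. Now use $\int_{t_k}^{t_k'}e^{\mp c_0t}dt\le e^{\mp c_0t_k}(e^{t_k'-t_k}-1)$ and sum over $k$. ∎

### C. Linear stability analysis

A perturbation advances the spike $t_j^k$ by $\tau_j^k=\delta x_j(t_j^k-)/[I_j(t_j^k)-1]$, and the reset multiplies $\delta x_j$ by $e^{\psi(I_j)}$ [19]. Thus
$$\delta x_i(t)=e^{\Lambda_i(0,t)}\delta x_i(0)+g\int_0^te^{\Lambda_i(s,t)}\delta E_i(s)\,ds,\qquad \Lambda_i(s,t)=s-t+\!\!\sum_{s<t_i^k\le t}\!\!\psi(I_i(t_i^k)), \tag{9}$$
$$\delta E_i=\delta E_i^0+K^{-1}\sum_{j,k}B_{ji}\xi_{ji}^k\tau_j^k\,\dot\kappa(t-t_j^k).$$

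Let $\mathcal M(0,t)$ be the tangent map of the $3N$ variables $(x_i,E_i,Q_i)$. For a matrix with singular values $s_k$, put $\Sigma(\mathcal M)=\sum_k\ln^+s_k=\max_k\ln\|\wedge^k\mathcal M\|$. This is subadditive under products. Define
$$h=\limsup_{t\to\infty}t^{-1}\Sigma(\mathcal M(0,t)),\qquad \lambda_1=\limsup_{t\to\infty}t^{-1}\ln\|\mathcal M(0,t)\|.$$
Whenever the Lyapunov exponents exist, $h$ is the sum of the positive ones.

**Lemma 2.** For integer $T$ and any numbers $z_i(r)\in[0,Z]$, $r=0,\dots,T$,
$$\Sigma(\mathcal M(0,T))\le\sum_{i}\sum_{r<T}\big[z_i(r+1)-z_i(r)+\Lambda_i(r,r+1)\big]^++CNTe^{Z/2}K^{-1/4}+CN(Z+\ln K). \tag{10}$$
Over a time interval of length at most one, $\Sigma\le CN$.

*Proof.* Let $S=e^{Z/2}K^{1/4}$. On $[r,r+1)$ use the variables
$$\hat x_i=e^{z_i(r)-\Lambda_i(r,t)}\delta x_i,\qquad \hat E_i=S\,\delta E_i,\qquad \hat Q_i=S\,\delta Q_i/\alpha .$$
Between spikes the system splits into $N$ blocks of size three. The field part is dissipative:
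$$\hat E\dot{\hat E}+\hat Q\dot{\hat Q}=-\alpha(\hat E^2-\hat E\hat Q+\hat Q^2)\le0 .$$
Moreover $|\dot{\hat x}_i|\le Ce^ZS^{-1}|\hat E_i|$. These stretches contribute at most $CNTe^Z/S$.

At a spike of neuron $j$, all the $\hat x_i$ are continuous. The pair $(\hat E_i,\hat Q_i)$ jumps by $S\alpha^2K^{-1}B_{ji}\xi_{ji}^k\tau_j^k\,(1,-1)$, and $|\tau_j^k|\le C|\hat x_j|$. This map is the identity plus a rank-one matrix of norm at most $CSK^{-1/2}$. Only one of its singular values can exceed 1, so it contributes at most $CSK^{-1/2}$. There are at most $CNT$ spikes.

The rescaling at integer times gives the first term of (10), and the changes of variables at the two ends give the last. For a short interval, repeat the argument with $z_i=0$ and $S=1$. ∎

Lemma 2 identifies the relevant scale. Transient expansions of single neurons can be absorbed in the weights as long as they stay well below $\sqrt K$.

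## III. COLLECTIVE DYNAMICS

### A. Entropy of the spike raster

Fix a resolution $\eta$ and an offset $\theta\in[0,\eta)$. The *raster* $\mathcal R_\theta$ lists all the counts $n_i(s)$ for $s\in(\theta+\eta\mathbb Z)\cap[0,T]$. The *histogram* $\mathcal H$ lists only the total count, on the finer grid $\eta K^{-1/2}\mathbb Z\cap[0,T]$. We write $H$ for Shannon entropy.

**Theorem 1.** Let $p\in(0,1]$, $K^{-1/8}\le\eta\le1/2$ and $T\ge\ln^2K$. For any law of the initial state,
$$\frac1\eta\int_0^\eta H(\mathcal R_\theta,\mathcal H)\,d\theta\le CNT\,\frac{\ln(\eta^{-1}\ln K)}{\ln K}. \tag{11}$$

*Proof.* The claim is trivial for bounded $K$, so take $K$ large. Counting increments gives
$$H(\mathcal H)\le CT\sqrt K\eta^{-1}\ln N\le CNTK^{-1/4}.$$
Let $\hat e$ be $\bar e$ with each spike moved to the right end of its histogram bin. It is a function of $\mathcal H$, and $|\bar e-\hat e|\le C\eta K^{-1/2}$.

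Cut $[0,T]$ into blocks of length $L=c\ln K$. In each block, compare neuron $i$ with a surrogate that starts from the same potential and receives the input $\hat I=a+gpb\,\hat e$. Beyond the block, give both the same input. By Lemma 1(b), their first $CL$ spike times differ by at most $e^{CL}\int_{\rm block}|I_i-\hat I|$.

For uniform $\theta$, two times at distance $s$ are separated by a grid point with probability at most $s/\eta$. Choose $c$ small and use (5). Outside the first $O(1)$ blocks, the two block rasters then differ with probability at most $CK^{-1/4}$, on average over $i$.

Every count of the surrogate is a nondecreasing function of its starting potential. Given $\mathcal H$ and $\theta$, its possible rasters therefore form a chain, with at most $CL^2/\eta$ elements.

Encode each block by its number of spikes, the label of the surrogate raster, and a flag for a discrepancy. If the flag is raised, add the true raster, at cost $CL\ln(L/\eta)$. The total mean cost is at most $CN(T/L+L)\ln(L/\eta)$, which proves (11). ∎

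### B. Asynchronous phase

Assume that
$$\Omega^2:=\alpha^2+2\alpha<\big(2\pi/\psi(a)\big)^2. \tag{12}$$
This is the weak-coupling stability condition of Ref. [1]. For $a=1.3$ it reads $\alpha\lesssim3.40$.

Let $G=gpb$. For small $g$, the firing rate $\nu$ of the fully coupled network with coupling $G$ is the solution of $\nu\,\psi(a+G\nu)=1$. Put $T_0=1/\nu$ and $I_0=a+G\nu$.

In this subsection and in Sec. IV B, the constants $C$ are uniform for small $g$, while $C_g$ may depend on $g$ and $p$. Brackets denote averages over $[0,T]$, with terms that vanish as $T\to\infty$ omitted.

**Theorem 2.** Under (12) there is $g_0>0$, independent of $N$ and $K$, with the following property. For $g\le g_0$, $p\in(0,1]$, almost every $x(0)$ and almost every $\xi$,
$$\Big\langle \frac1N\sum_i(E_i-pb\,\nu)^2\Big\rangle\le C_gK^{-1/2}.$$
For annealed disorder the bound improves to $C_g/N$.

We need an inequality for the window integral $m_y(t)=\int_{t-T_0}^ty\,ds$. Under (12), every $y\in H^1(\mathbb R)$ satisfies
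$$\int\big(\dot y^2-\Omega^2y^2+C\,m_y^2\big)\,dt\ge c\int(y^2+\dot y^2)\,dt. \tag{13}$$
To see this, choose $\Omega<\Omega_1<2\pi/\psi(a)$ and apply Plancherel's identity. At frequencies $|k|\ge\Omega_1$ the first two terms suffice. At $|k|\le\Omega_1$ the multiplier $|2\sin(kT_0/2)/k|$ of $m_y$ is bounded below, because $T_0\le\psi(a)$.

*Proof of Theorem 2.*

**Step 1: volume.** We show that, for fixed $\xi$ and almost every $x(0)$,
$$\limsup_{T\to\infty}\frac1{NT}\sum_i\Lambda_i(0,T)\le\frac CK. \tag{14}$$
Keep the initial fields fixed, and consider the map $\Phi:x(0)\mapsto x(T)+n(T)\in[0,CT]^N$. For two runs with the same $\xi$,
$$|I_i-I_i'|(s)\le\frac gK\sum_jB_{ji}\int|\dot\kappa(s-t)|\,|n_j-n_j'|(t)\,dt. \tag{15}$$
If they have the same image, (8) and (15) show that $\mathcal D=\max_j\int_0^Te^{c_0t}|n_j-n_j'|\,dt$ satisfies $\mathcal D\le Cg\mathcal D$. Hence $\mathcal D=0$, and $\Phi$ is injective.

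To compute its Jacobian, introduce
$$\mathsf D=\mathrm{diag}\,e^{\Lambda_i(0,T)},\qquad (\mathsf Py)_i^k=\frac{e^{-\Lambda_i(t_i^k-,T)}y_i}{I_i(t_i^k)-1},\qquad (\mathsf F\tau)_i=g\int_0^Te^{\Lambda_i(s,T)}\delta E_i\,ds .$$
Split the integral in row $(i,k)$ of $\mathsf{PF}$ at $s=t_i^k$, so that $\mathsf{PF}=\mathsf K_-+\mathsf K_+$. By (9),
$$\tau=\mathsf{PD}\,\delta x(0)+\mathsf K_-\tau,\qquad \delta x(T)=\mathsf D\,\delta x(0)+\mathsf F\tau .$$
Causality makes $\mathsf K_-$ strictly triangular. Sylvester's determinant identity then gives $\det D\Phi=\det\mathsf D\,\det(1+\mathsf K_+)$.

At weak coupling $|\Lambda_i(s,t)|\le C+Cg(t-s)$. After conjugation by $\mathrm{diag}(e^{c_0t_i^k})$, the entries of $\mathsf K_+$ are therefore at most $CgK^{-1}B_{ji}e^{-c_0|t_i^k-t_j^l|/2}$. The row sums are at most $1/2$, so $|\mathrm{tr}\,\mathsf K_+^m|\le C2^{-m}NT/K$. Hence $\ln\det(1+\mathsf K_+)\ge-CNT/K$.

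For almost every $T$, the initial conditions with a spike exactly at $T$ form a null set. Changing variables then yields
$$\int e^{\sum_i\Lambda_i(0,T)}\,dx(0)\le(CT)^Ne^{CNT/K}.$$
Take one such $T$ in each unit interval. Markov's inequality and the Borel–Cantelli lemma give (14).

**Step 2: filtered inputs.** Define $u_i$ by $\dot u_i=I_i-u_i$ and $u_i(0)=a$. Between spikes, $u_i-x_i$ decays as $e^{-t}$. It follows that
$$t_i^{k+1}-t_i^k=\ln\frac{u_i(t_i^k)}{u_i(t_i^{k+1})-1}, \tag{16}$$
$$\Lambda_i(s,t)=\ln\frac{(u_i-x_i)(t)}{(u_i-x_i)(s)}+\sum_{s<t_i^k\le t}\big[\psi(I_i)-\psi(u_i)\big](t_i^k). \tag{17}$$

Let $\chi=e^{-t}*\kappa$, let $R=N^{-1}\sum_{j,k}\delta(t-t_j^k)$, and put $v=\chi*R$. Then
$$\alpha^2R=\dddot v+(1+2\alpha)\ddot v+\Omega^2\dot v+\alpha^2v. \tag{18}$$
Write $y=v-\nu$, $u_i=I_0+Gy+d_i$ and $\mathcal Y=\langle y^2+\dot y^2+\ddot y^2\rangle$. Since $\dot d_i+d_i=g(E_i-pb\,\bar e)$, averaging (5) over windows gives
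$$\Big\langle N^{-1}\sum_i(d_i^2+\dot d_i^2+\ddot d_i^2)\Big\rangle\le C/K .$$
Sums over spikes are estimated with $\sum_kF(t_i^k)^2\le C\int(F^2+\dot F^2)\,dt$.

**Step 3: fluctuations expand volume.** Put $\gamma=-\psi'>0$ and $\gamma_0=\gamma(I_0)$. Convexity gives $\psi(I_i)-\psi(u_i)\ge-\gamma(u_i)\dot u_i$. Insert this in (14) and (17), and expand in $d_i$:
$$-G\langle\gamma(I_0+Gy)\,\dot yR\rangle\le \frac CK+CG^2\mathcal Y+\gamma_0\mathcal J,\qquad \mathcal J=\frac1{NT}\sum_{i,k}\dot d_i(t_i^k).$$
By (18) and integration by parts, the left side equals
$$G\gamma_0\alpha^{-2}\langle\ddot y^2-\Omega^2\dot y^2\rangle+O(G^2\mathcal Y).$$

Next we bound $m_y$ and $m_{\dot y}$. In $v(t)-v(t-T_0)$, pair the spike $t_j^{k+1}$ with the shifted spike $t_j^k+T_0$. Do the same in $\int_{t-T_0}^tv$, using the primitive of $\chi$, which tends to 1. This gives
$$|m_y|+|m_{\dot y}|\le Ce^{-ct}+\frac CN\sum_{j,k}|t_j^{k+1}-t_j^k-T_0|\,e^{-c|t-t_j^k|}.$$
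By (16), $\langle m_y^2+m_{\dot y}^2\rangle\le C(G^2\mathcal Y+1/K)$.

Apply (13) to $\dot y$ and to $y$, cut off at the ends of $[0,T]$. For small $g$ we obtain
$$G\,\mathcal Y\le C\,(1/K+\mathcal J^+). \tag{19}$$
In general $|\mathcal J|\le CK^{-1/2}$. Since $\bar e-\nu=y+\dot y$, this proves the first claim.

**Step 4: annealed disorder.** Up to boundary terms,
$$\mathcal J=\frac g{N^2T}\sum_{i,j}\ \sum_{l:\,t_j^l\le T}(\xi_{ji}^l-p)F_{ji}^l,\qquad F_{ji}^l=\sum_k\dot\chi(t_i^k-t_j^l).$$
Changing the single variable $\xi_{ji}^l$ affects nothing up to $t_j^l$. Take that time as the origin. By (8) and (15), $\mathcal D=\max_m\int_0^\infty e^{-c_0t}|n_m-n_m'|\,dt$ satisfies $\mathcal D\le Cg\mathcal D+C/N$.

So $F_{ji}^l$ changes by at most $C/N$, and each summand has conditional mean $O(1/N)$ given the other $\xi$'s. Averaging over windows gives $\mathcal J\le C/N$, and (19) completes the proof. ∎

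## IV. LYAPUNOV ANALYSIS

### A. The whole spectrum, in every regime

We return to arbitrary $\alpha>0$ and $0<g<1$.

**Theorem 3.** Let $0<p<1$. For every initial condition, almost surely,
$$\frac hN\le C\,\frac{\ln(\sigma^{-1}\ln K)}{\sqrt{\ln K}}. \tag{20}$$

In particular, for fixed $p$, the fraction of exponents above any fixed positive level tends to zero as $K\to\infty$. The same conclusion holds if the failure probability vanishes with $K$, provided that $\ln(1/\sigma)=o(\sqrt{\ln K})$.

The idea is that a neuron can undergo an expansion of order $\sqrt K$ only if its noise is finely tuned. The rest of the network could arrange such tuning only by carrying information, and Theorem 1 shows that little is available.

*Proof.* Set
$$\varepsilon=\frac{\sigma}{\ln K},\qquad \mu=\frac{\ln(1/\varepsilon)}{\sqrt{\ln K}},\qquad \ell=\lceil4\sqrt{\ln K}\,\rceil,\qquad \eta=\frac1{\lceil\varepsilon^{-6}\rceil},\qquad e^Z=\mu^2\sqrt K .$$
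We must show $h\le CN\mu$. Lemma 2 always gives $h\le CN$, so we may assume that $\mu$ is small. Then $K$ is large, $\varepsilon\le\mu$, $\eta\ge K^{-1/8}$ and $Z\ge\frac14\ln K$.

Let $T=\lceil\ln^2K\rceil$. By averaging over windows, it suffices to show $\mathbb E\,\Sigma\le CNT\mu$ on a window of length $T+1$ with an arbitrary fixed initial state. Choose $\theta$ such that the record $\mathcal C=(\mathcal R_\theta,\mathcal H)$ obeys the bound in (11). Then
$$\ell\,H(\mathcal C)\le CNT\mu. \tag{21}$$
Move the origin of time to $\theta$, so that the integers are grid points. The two leftover pieces of the window contribute at most $CN$.

**Step 1: critical times.** Define, backwards from $z_i(T)=0$,
$$z_i(r)=\min\big\{Z,\ [z_i(r+1)+\Lambda_i(r,r+1)-2\mu]^+\big\}.$$
Call $(i,r)$ *critical* if $z_i(r)=Z$. The bracket in (10) is at most $2\mu$ for noncritical pairs, and at most $C$ for critical ones. Hence
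$$\Sigma(\mathcal M(0,T))\le CNT\mu+C\,\#\{\text{critical pairs}\}. \tag{22}$$

For a critical pair, let $r^*$ be the first later integer with $z_i(r^*)=0$. Summing the recursion gives, for integers $r'\in[r,r^*]$,
$$\Lambda_i(r,r')\ge2\mu(r'-r),\qquad \Lambda_i(r,r^*)\ge Z+2\mu(r^*-r). \tag{23}$$
In particular, $r^*-r\ge c\ln K>\ell$.

**Step 2: two copies.** Draw two runs, unprimed and primed, that are conditionally independent given $\mathcal C$. Each has the original law. Their corresponding spikes fall in the same grid cells.

Let $\tilde w_i$ be $w_i$ with spike times rounded up to the raster grid. By (4),
$$\sqrt K(I_i-I_i')=g\sqrt K(\tilde w_i-\tilde w_i')+\rho_i,\qquad \frac1N\sum_i\mathbb E\,\rho_i(s)^2\le C\eta^2. \tag{24}$$
The bound on $\rho_i$ has three ingredients:

- The common histogram gives $|\bar e-\bar e'|\le C\eta K^{-1/2}$.
- The common raster gives $|e_j-e_j'|\le C\eta$, and $\|A\|\le C_0K^{-1/2}$.
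- The rounded time is known when a spike is emitted. So $w_i-\tilde w_i$ is a sum of martingale differences, with variance at most $C\eta^2/K$.

Similarly, $N^{-1}\sum_i\mathbb E\,K(I_i-I_i')^2\le C$.

**Step 3: a critical pair constrains the noise.** Define
$$V_{i,r}=\sqrt K\Big[x_i(r)-x_i'(r)+g\int_r^{r+\ell}e^{-\Lambda_i'(r,s)}(\tilde w_i-\tilde w_i')\,ds\Big].$$
Suppose $(i,r)$ is critical in the primed run, and apply (7) on $[r,r^*]$. Since $I_i'$ is Lipschitz, $|\Gamma(r,r')-\Lambda_i'(r,r')|\le C\eta(r'-r)$ at integer times. Thus (23) gives
$$e^{-\Gamma(r,s)}\le Ce^{-\mu(s-r)}\quad(r\le s\le r^*),\qquad \sqrt K\,e^{-\Gamma(r,r^*)}\le\mu^{-2}e^{-c\mu\ln K}\le\varepsilon^2 .$$

On $[r,r+\ell]$, the bounded functions $e^{-\Gamma}$ and $e^{-\Lambda_i'}$ differ by $O(\eta\ell)$, except in the $O(\ell)$ cells that contain a spike of neuron $i$. Their $L^2$ distance is therefore at most $C\sqrt{\eta\ell}$. It follows that $|V_{i,r}|\le\mathcal E_{i,r}$, where
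$$\mathcal E_{i,r}=\varepsilon^2+C\sqrt K\int_{r+\ell}^Te^{-\mu(s-r)}|I_i-I_i'|\,ds+C\sqrt{K\eta\ell}\,\|I_i-I_i'\|_{L^2[r,r+\ell]}+C\int_r^{r+\ell}|\rho_i|\,ds .$$
By Step 2,
$$\frac1N\sum_i\mathbb E\,\mathcal E_{i,r}\le\varepsilon^2+C\big(\mu^{-1}e^{-\mu\ell}+\ell\sqrt\eta\,\big)\le C\varepsilon^2 .$$
So the expected number of pairs with $\mathcal E_{i,r}>\varepsilon$ is at most $CNT\varepsilon$. By (3), at most $CN/K$ neurons have in-degree below $bK/2$.

Every other critical pair realizes the event $\mathcal A_{i,r}$ defined by four conditions:

- $(i,r)$ is critical in the primed run;
- neuron $i$ has in-degree at least $bK/2$;
- the two rasters agree up to time $r+\ell$;
- $|V_{i,r}|\le\varepsilon$.

**Step 4: the constraint is rarely met.** Fix the primed run, and let the unprimed one have its *unconditioned* law, with history $\mathcal F_r$. The event $\mathcal A_{i,r}$ is $\mathcal F_{r+\ell}$-measurable. When the rasters agree up to $r+\ell$,
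$$V_{i,r}=U_{i,r}+\frac g{\sqrt K}\sum_{(j,k)}B_{ji}\,c_{ji}^k\,\xi_{ji}^k. \tag{25}$$
The sum runs over the primed spikes in $(r,r+\ell]$. The term $U_{i,r}$ is $\mathcal F_r$-measurable. The coefficients $c_{ji}^k\ge0$ are integrals of $e^{-\Lambda_i'(r,s)}$ against a shifted pulse, so they depend only on the primed run.

Each presynaptic neuron fires within time $\psi(a)$ after $r$. Hence at least $bK/2$ of the coefficients present in (25) exceed a constant $c$. If the rasters agree up to $r$, the spikes in (25) have not yet been emitted. Their $\xi$'s are then independent given $\mathcal F_r$, and different $i$ use different variables.

We use the Kolmogorov–Rogozin inequality [20]. Suppose that $n$ terms of an independent sum each fall in any interval of length $d$ with probability at most $1-q$. Then the sum falls in any interval of length $D\ge d$ with probability at most $CD/(d\sqrt{nq})$.

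Take $d=cK^{-1/2}$, $D=2\varepsilon$ and $q=\sigma^2$. The events $\mathcal A_{i,r}$ are then contained in events that are independent given $\mathcal F_r$, each of probability at most $C\varepsilon/\sigma=C/\ln K$.

Let $X$ count the events $\mathcal A_{i,r}$ with $r$ in one residue class modulo $\ell$. Successive conditioning gives, for every primed run,
$$\ln\mathbb E_{\rm uncond}\,e^X\le\frac{CNT}{\ell\ln K}.$$

Now return to the coupled pair. Conditioning on a record of probability $\pi$ multiplies probabilities by at most $1/\pi$. By Jensen's inequality, the conditional mean of $X$ is at most $\ln(1/\pi)+\ln\mathbb E_{\rm uncond}e^X$. Averaging,
$$\mathbb EX\le H(\mathcal C)+\frac{CNT}{\ell\ln K}.$$
Sum over the $\ell$ residue classes and use (21). Together with Step 3, this bounds the expected number of critical pairs by $CNT\mu$. Equation (22) concludes the proof. ∎

### B. Power laws in the asynchronous phase

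**Theorem 4.** Under the hypotheses of Theorem 2, with $g_0$ decreased if necessary, the following bounds hold for almost every $x(0)$ and $\xi$.

(a) $h/N\le C_gK^{-1/4}$. This includes strictly quenched disorder, $p=1$.

(b) For annealed disorder, $\lambda_1\le C_g\sqrt{\ln N/N}$.

*Proof of (a).* In Lemma 2 take $z_i(r)=\ln[C/(u_i-x_i)(r)]$, so that $Z=O(1)$. By (17), the first term of (10) is at most $C\sum_{i,k}|\dot u_i(t_i^k)|$. By the proof of Theorem 2, this is at most $CNT(G\sqrt{\mathcal Y}+K^{-1/2})\le C_gNTK^{-1/4}$. ∎

*Proof of (b).*

**Step 1: an energy for perturbations.** Fix an initial perturbation. The variables $\zeta_i=(\delta x_i-\delta u_i)/(u_i-x_i)$ are constant between spikes. At a spike of neuron $i$, put $\Theta=\delta u_i-\dot u_i\tau$. Equation (9) gives
$$\tau=\zeta^-+\frac{\Theta}{u_i-1}=\zeta^++\frac\Theta{u_i}. \tag{26}$$
Hence
$$(\zeta^+)^2-(\zeta^-)^2=2\gamma(u_i)\tau\Theta-(2u_i-1)\gamma(u_i)^2\Theta^2\le2\gamma(u_i)\tau\Theta. \tag{27}$$

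Let $V=N^{-1}\sum_i\zeta_i^2$, $M=N^{-1}\sum_{j,k}\tau_j^k\delta(t-t_j^k)$ and $Y=\chi*M$. The pair $(M,Y)$ satisfies (18). We have $\delta u_i=G\dot Y+\phi_i$, where, up to decaying initial terms,
$$\phi_i=\frac gN\sum_{j,k}(\xi_{ji}^k-p)\,\tau_j^k\,\dot\chi(t-t_j^k).$$

**Step 2: a time-dependent weight.** Divide time into cells of length $d=T_-/2$. Let $\Xi_m$ be the matrix whose rows are $(\xi_{ji}^k-p)_i$ for the spikes in cell $m$. Put
$$\epsilon_m=\max_i\sup_{\text{cell }m}\big(|u_i-I_0|+|\dot u_i|\big)+\frac gN\big(\|\Xi_m\|+1\big)\le Cg,$$
$$\omega(t)=C_*\sum_m\epsilon_me^{-c_0|t-md|/4},\qquad W(t)=e^{-\int_0^t\omega}.$$
The constant $C_*$ will be chosen large, and then $g$ so small that $\omega\le c_0/8$. Between times $s$ and $t$, the weights $W^2$ and $\omega W^2$ change by at most a factor $e^{c_0|t-s|/2}$. Define
$$\mathcal B(t)^2=De^{-c_0t}+\frac1N\sum_{j,k}(\tau_j^k)^2e^{-c_0|t-t_j^k|},\qquad \mathcal Q=\int_0^\infty\omega W^2\mathcal B^2\,dt .$$

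The kernel $\chi$ and its first two derivatives are $O(e^{-3c_0t})$, so $|Y|+|\dot Y|+|\ddot Y|\le C\mathcal B$. Group the spikes in $\phi_i$ and $\dot\phi_i$ by cells. This shows that the root mean square over $i$ of $\sup_{\rm cell}|\phi_i|$ is at most $C\omega\mathcal B/C_*$. The constant $D$, which depends on $N$, $g$ and the initial perturbation, is taken large enough to absorb the initial terms.

By (26), perturbations grow at most as $e^{Cgt}$. We temporarily replace $\epsilon_m$ by its upper bound $Cg$ after a cutoff time. For large $C_*$ this makes $\mathcal Q$ finite. Below, $D'$ denotes constants that do not depend on the cutoff.

**Step 3: three inequalities.** Each $\zeta_i$ is constant for a time $T_-$ before every spike except the first. So (26) gives
$$\mathcal Q\le D'+C\int\omega W^2V\,dt+Cg^2\mathcal Q. \tag{28}$$
Weighting (27) with $W^2$ and summing over spikes gives
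$$2\int\omega W^2V\,dt\le D'+2\gamma_0G\int W^2\dot YM\,dt+\frac C{C_*}\mathcal Q. \tag{29}$$

To bound the middle term, put $U=W\dot Y$. By (18) and integration by parts,
$$\alpha^2\int W^2\dot YM\,dt=\int(\Omega^2U^2-\dot U^2)\,dt+O(\mathcal Q).$$
Also $m_U=W(t)[Y(t)-Y(t-T_0)]+O(\omega W\mathcal B)$. Pair consecutive spikes as in the proof of Theorem 2. By (26), $|\tau^{k+1}-\tau^k|\le C(|\Theta^{k+1}|+|\Theta^k|)$. By (16), the interspike interval differs from $T_0$ by at most $C\omega/C_*$. Since $\Theta=G\dot Y+\phi_i-\dot u_i\tau$, we obtain
$$\int m_U^2\,dt\le CG^2\int(U^2+\dot U^2)\,dt+C\mathcal Q .$$
Inequality (13) now yields
$$\int W^2\dot YM\,dt\le C\mathcal Q. \tag{30}$$

**Step 4: conclusion.** Equations (28)–(30) give $\mathcal Q\le D'+C(g+1/C_*)\mathcal Q$. For large $C_*$ and small $g$, $\mathcal Q$ is therefore bounded uniformly in the cutoff, which Fatou's lemma removes.

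Since $\omega$ is bounded below at fixed $N$, and $W$ and $\mathcal B$ have bounded logarithmic derivatives, $W\mathcal B$ is bounded. The perturbation is at most an $N$-dependent multiple of $\mathcal B$. Hence $\lambda_1\le\limsup_t t^{-1}\int_0^t\omega$, which is at most $CC_*$ times the long-run mean of $\epsilon_m$.

There are three contributions to that mean:

- The common part $G(|y|+|\dot y|)$ contributes $C_gN^{-1/2}$, by Theorem 2.
- The maximum over $i$ of $|d_i|+|\dot d_i|$ contributes $C\sqrt{\ln N/N}$. This follows from Azuma's inequality, with a union bound over $i$ and over a time grid of spacing $1/N$.
- The matrix term contributes $CN^{-1/2}$. Indeed, $\Xi_m$ is a submatrix of the array attached to the next spike of each neuron, whose entries are independent given the past.

Averaging over windows completes the proof. ∎

## V. CONCLUSIONS AND PERSPECTIVES

Dilution cannot produce extensive chaos in a highly connected LIF network with unreliable synapses. This holds whether the collective motion is stationary, periodic or irregular, and it bounds the whole unstable spectrum, which the simulations of Ref. [3] could not resolve. The bound is uniform in $N$. Thus, with unreliable synapses, extensive chaos of the kind seen at fixed connectivity [5] has a density that vanishes as $K$ grows. In the weakly coupled asynchronous phase, the reduction to the homogeneous network and the decay of the annealed maximal exponent are now established at infinite time, with power-law rates.

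The results have three limitations.

1. They are upper bounds. We have not proved that $\lambda_1>0$, and we have not reached the numerical laws $N^{-1}$ (annealed) and $N^{-1/2}$ (quenched).
2. In the oscillating phase, Theorem 3 leaves room for $o(N)$ exponents of order one. It therefore neither excludes collective chaos nor shows that $\lambda_1\to0$ there.
3. For strictly reliable synapses, we control the raster entropy in every regime, but the spectrum only under the hypotheses of Theorem 2. Removing the failure noise from Theorem 3 would require another way to keep neurons from following unstable trajectories for long times.
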